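\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\inv}{\sf Inv}
\DeclareMathOperator{\cl}{\sf cl}
\DeclareMathOperator{\opn}{\sf opn}
\DeclareMathOperator{\mo}{\sf mo}
\DeclareMathOperator{\im}{im}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{corollary}[theorem]{\sffamily Corollary}
\newtheorem{definition}[theorem]{\sffamily Definition}

\title{Recovering Continuation from Persistence\\
and Complete Tracking of Dynamical Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Lipi\'nski, Mrozek and Slechta proved that a continuation of isolated
invariant sets of multivector fields gives a zigzag filtration with a full
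barcode. We determine when the converse holds. On a complex of dimension at most
two with at most two triangles at each edge, and so on every triangulated
surface, two isolated invariant sets are related by continuation if and only if
a zigzag filtration with a full barcode joins them. Every other complex has a
subdivision on which this fails, but the converse always holds after multiplying
by an interval. We also make tracking complete. Along any given sequence of
fields, we find a continuation of a seed whenever one exists, in almost linear
time, and we define the barcode without assuming a common isolating set. When
the sequence is not given, deciding whether two sets are related by continuation
is PSPACE-complete, even on planar graphs.
\end{abstract}

\section{Introduction}

A flow that is known only through data can be resolved only up to some finite
scale. Combinatorial multivector fields \cite{Mr17,LKMW}, which generalize
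Forman's vector fields \cite{Forman}, model such a flow on a simplicial complex.
They carry a version of Conley theory \cite{Conley}, in which the features of
interest are isolated invariant sets and each feature has a homological Conley
index. When the field changes, there are two ways to say that a feature
survives. The dynamical one is \emph{continuation}: consecutive isolated
invariant sets share an index pair. The homological one is \emph{persistence}:
their index pairs are joined by a zigzag filtration in which no bar is born or
dies.

Persistence of the Conley index was introduced by Dey, Mrozek and Slechta
\cite{DMS20}. Dey, Lipi\'nski, Mrozek and Slechta \cite{DLMS} then defined
combinatorial continuation and proved that it always produces a full barcode.
They also gave a Tracking Protocol, which decides whether a set continues across
one atomic change of the field and otherwise falls back on persistence. The
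fallback requires a common isolating set, and they asked what can be done
without one. Later work follows whole decompositions of the dynamics. Dey,
Lipi\'nski and Soriano-Trigueros \cite{DLS} constructed the Conley--Morse
persistence barcode, and Dey, Haas and Lipi\'nski \cite{DHL} simplified its
computation. As far as we know, none of these papers decides whether a given set
continues along a whole sequence of fields, or whether a full barcode forces a
continuation.

Our main result settles the latter question. Call a complex \emph{thin} if it
has dimension at most two and each edge lies in at most two triangles. Graphs,
planar complexes and triangulated surfaces are thin. On a thin complex, two
isolated invariant sets are joined by a zigzag filtration with a full barcode if
and only if one continues to the other along some sequence of atomic changes.
The hypothesis is sharp, because every complex that is not thin has a
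subdivision on which the equivalence fails (Theorem~\ref{thm:main}). On an
arbitrary complex $K$, continuation corresponds exactly to a natural subclass of
the full filtrations (Theorem~\ref{thm:nested}), and every full filtration
yields a continuation in $K\times[0,1]$ (Theorem~\ref{thm:cylinder}).

We also strengthen the Tracking Protocol. Picture an attracting point on a line.
A repeller and a second attractor are born next to it, and the repeller then
cancels the first attractor. The first attractor continues to the second, since
one interval isolates the whole process. The protocol of \cite{DLMS}, however,
reports that it dies. We show that no protocol which commits to its choices can
always avoid such errors. We then give one that revises its choices, accepts
arbitrary sequences of fields, finds a continuation whenever there is one, and
runs in almost linear time (Theorem~\ref{thm:tracking}). Its barcode is always
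defined, because Theorem~\ref{thm:zigzag} removes the need for a common
isolating set. This answers the question of \cite{DLMS}. In contrast, if the
sequence of fields has to be found, the problem is PSPACE-complete
(Theorem~\ref{thm:pspace}), although it is polynomial for indices concentrated
in one degree (Theorem~\ref{thm:single}).

\section{Combinatorial Dynamical Systems}
\label{sec:prelim}

We recall what we need from \cite{LKMW,DLMS}. Let $K$ be a finite simplicial
complex, viewed as the set of its nonempty simplices ordered by the face
relation $\le$. Homology has coefficients in a fixed finite field.

For $A\subseteq K$, let $\cl A$ and $\opn A$ be the sets of all faces and all
cofaces of members of $A$, and put $\mo A:=\cl A\setminus A$. The set $A$ is
\emph{convex} if $A=\cl A\cap\opn A$, or equivalently if $\mo A$ is closed. A
\emph{pair} $(P,E)$ consists of closed sets $E\subseteq P$. Its difference
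$A=P\setminus E$ is convex. The relative chain complex of $(P,E)$ has basis $A$
and depends only on $A$, so we denote it by $C(A)$ and its homology by $H(A)$.
We call $A$ \emph{acyclic} if $H(A)=0$.

A subset $R$ of a convex set $A$ is \emph{closed in $A$} if $A\cap\cl R=R$, and
\emph{open in $A$} if $A\setminus R$ is closed in $A$. If $R$ is closed in $A$,
then $R$ and $A\setminus R$ are convex and there is an exact sequence
\begin{equation}\label{eq:ses}
0\to C(R)\to C(A)\to C(A\setminus R)\to0 .
\end{equation}

A \emph{multivector field} $\cV$ partitions $K$ into convex sets, called
multivectors. A multivector is \emph{regular} if it is acyclic and
\emph{critical} otherwise. An \emph{atomic rearrangement} splits one multivector
into two or merges two into one. Let $[\sigma]_\cV$ be the multivector of
$\sigma$, and put $F_\cV(\sigma):=\cl\sigma\cup[\sigma]_\cV$. A sequence with
$\sigma_{i+1}\in F_\cV(\sigma_i)$ is a \emph{path} if it is finite and a
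\emph{solution} if it is bi-infinite. A solution is \emph{essential} if no
forward or backward tail of it lies in a single regular multivector. The union
of the essential solutions in $A$ is $\inv_\cV A$, and $S$ is \emph{invariant}
if $\inv_\cV S=S$. A closed set $N\supseteq F_\cV(S)$ \emph{isolates} an
invariant set $S$ if all paths in $N$ with both ends in $S$ lie in $S$. In that
case $S$ is an \emph{isolated invariant set}.

A pair $(P,E)$ is an \emph{index pair} for $S$ if
\[
F_\cV(P\setminus E)\subseteq P,\qquad F_\cV(E)\cap P\subseteq E,\qquad
\inv_\cV(P\setminus E)=S .
\]
The \emph{Conley index} of $S$ is $H(P,E)\cong H(S)$. As in \cite{DLS}, a
\emph{$\cV$-block} is a convex union of multivectors of $\cV$.

\begin{proposition}[{\cite[Proposition 4.1.21, Corollary 4.1.22]{Lip};
\cite[Proposition 5.6]{LKMW}}]\label{prop:known}
An invariant set is isolated if and only if it is a block. The invariant part of
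a block is an isolated invariant set. The difference of an index pair is a
block.
\end{proposition}

Conversely, if $P\setminus E$ is a block, then $(P,E)$ is an index pair for
$\inv_\cV(P\setminus E)$. Indeed, $P$ and $E$ are closed, and a multivector that
meets $P\setminus E$ lies in it.

\begin{definition}[\cite{DLMS}]
Isolated invariant sets $S_1,\dots,S_n$ under $\cV_1,\dots,\cV_n$ form a
\emph{continuation} if any two consecutive ones have a common index pair. We
then say that $S_1$ \emph{continues} to $S_n$ along these fields. Two isolated
invariant sets, each with its field, are \emph{related by continuation} if they
are the ends of some continuation.
\end{definition}

Thus $S$ under $\cV$ and $S'$ under $\cV'$ have a common index pair exactly when
some common block $A$ of the two fields has $\inv_\cV A=S$ and
$\inv_{\cV'}A=S'$.

We write $\cW$ for the field of singletons. Singletons are critical, so every
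convex set is an isolated invariant set under $\cW$. For a nonempty convex set
$R$, let $\cW[R]$ consist of $R$ and the singletons outside $R$.

Finally, let $G_\cV$ be the digraph on the multivectors that has a loop at each
critical multivector, and an arc $V\to W$, for $V\ne W$, whenever a simplex of
$V$ has a facet in $W$. Let $G_\cV[A]$ be the subgraph induced by the
multivectors contained in $A$.

\begin{lemma}\label{lem:walk}
If $A$ is a block, then $\inv_\cV A$ is the union of the multivectors that lie
on bi-infinite walks in $G_\cV[A]$.
\end{lemma}
\begin{proof}
In an essential solution in $A$, replace each step to a proper face by a chain
of steps to facets. The result is essential, and it lies in $A$ by convexity.
Its successive multivectors form a walk. If the walk has an end, that end is
critical and we prolong the walk by its loop. Conversely, $F_\cV$ allows every
step inside a multivector, so a bi-infinite walk lifts to a solution through any
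prescribed simplex of one of its nodes. The lift is essential because regular
multivectors have no loops.
\end{proof}

\section{Tracking Isolated Invariant Sets}
\label{sec:protocol}

Let $S$ be an isolated invariant set under $\cV$, and let $\cV'$ be an atomic
rearrangement of $\cV$. The protocol of \cite{DLMS} takes the smallest
$\cV'$-block $A\supseteq S$ and passes to $\inv_{\cV'}A$. It is proved there
that this is a continuation whenever $S$ has any continuation to $\cV'$. The
following example shows that the guarantee does not extend to two steps.

Let $K$ be the path with edges $ab$ and $bc$, take the seed $S_1=\{a\}$, and put
\[
\cV_1=\cW[\{b,ab\}],\quad \cV_2=\cW,\quad
\cV_3=\cW[\{a,ab\}],\quad \cV_3'=\cW[\{b,bc\}] .
\]
The $\cV_1$-blocks with invariant part $\{a\}$ are $\{a\}$ and $\{a,ab,b\}$, so
these are the possible values of $S_2$. A set continues from $\cW$ to another
field exactly when it is a block of that field. Hence only $\{a,ab,b\}$
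continues to $\cV_3$, where it becomes $\{b\}$, and only $\{a\}$ continues to
$\cV_3'$.

Along $\cV_1,\cV_2,\cV_3$, which models the example in the introduction, the
protocol of \cite{DLMS} returns $\{a\},\{a\},\emptyset$ and misses the
continuation. Moreover, the seed continues along both sequences, but no choice
of $S_2$ serves both. We may repeat $\cV_2$ any number of times, so no bounded
lookahead helps. A complete protocol must therefore revise earlier sets. The
following one only ever enlarges them.

\medskip
\noindent{\bf Complete Tracking Protocol}\\
The input is an isolated invariant set $S$ under $\cV_1$ and arbitrary fields
$\cV_2,\dots,\cV_n$. Put $S_1:=S$ and $S^{(1)}:=S$. For $t=2,\dots,n$, do the
following.
\begin{enumerate}
\item Put $A_{t-1}:=\emptyset$ and $S_t:=\emptyset$. Apply these rules, for
$i<t$ and $j\in\{i,i+1\}$, until nothing changes.
\begin{enumerate}
\item Add $S_j$ to $A_i$.
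\item Enlarge $A_i$ to the smallest common block of $\cV_i$ and $\cV_{i+1}$
that contains it.
\item Add $\inv_{\cV_j}A_i$ to $S_j$.
\end{enumerate}
\item Let $S^{(t)}$ be the current value of $S_1$. If $S^{(t)}\neq S^{(t-1)}$,
report a \emph{break} and record the zigzag filtration $Z(S^{(t-1)},S^{(t)})$ of
Equation~\eqref{eq:Z}, with both sets taken under $\cV_1$.
\end{enumerate}

Section~\ref{sec:cont} analyzes Step 1, and Section~\ref{sec:beyond} explains
Step 2.

\section{Tracking via Continuation}
\label{sec:cont}

It costs nothing to allow several parameters. Let $\Gamma$ be a finite graph
with a field $\cV_i$ at each vertex $i$. A \emph{continuation over $\Gamma$} is
a family of isolated invariant sets $S_i$ under $\cV_i$ in which adjacent sets
have a common index pair.

\subsection{The Least Continuation}

Fix an isolated invariant set $X_i$ under each $\cV_i$, possibly empty. Consider
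the following conditions on subsets $S_i,A_e$ of $K$, for all vertices $i$ and
all edges $e$ at $i$:
\begin{equation}\label{eq:system}
X_i\subseteq S_i,\qquad \inv_{\cV_i}A_e\subseteq S_i\subseteq A_e,\qquad
A_e\text{ is a $\cV_i$-block}.
\end{equation}

\begin{theorem}\label{thm:least}
The system \eqref{eq:system} has a least solution. Its sets $S_i$ form a
continuation over $\Gamma$, and every continuation $(T_i)$ with
$X_i\subseteq T_i$ for all $i$ satisfies $S_i\subseteq T_i$ for all $i$.
\end{theorem}
\begin{proof}
Taking every set to be $K$ gives a solution. Intersections of blocks are blocks
and $\inv$ is monotone, so the termwise intersection of all solutions is a
solution. Denote it by $(S_i,A_e)$.

If $i$ has no edge, then $S_i=X_i$. Otherwise let $e,f$ be edges at $i$. The
invariant set $\inv_{\cV_i}A_e$ lies in $S_i\subseteq A_f$, hence in
$\inv_{\cV_i}A_f$. So $\inv_{\cV_i}A_e$ does not depend on $e$. It contains
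$X_i$, because $X_i$ is invariant. Replacing $S_i$ by it preserves
\eqref{eq:system}, and minimality gives $S_i=\inv_{\cV_i}A_e$. Thus $(S_i)$ is a
continuation. Finally, $(T_i)$ and its common blocks solve \eqref{eq:system}.
\end{proof}

In particular, prescribe sets $X_i$ at some vertices and put $X_i=\emptyset$
elsewhere. The prescribed sets extend to a continuation if and only if the least
solution leaves them unchanged. For a path with both ends prescribed, this
decides whether one given set continues to another.

\subsection{Computing the Least Continuation}

We assume that each field is listed explicitly with its critical multivectors
marked, so the cost of computing their homology is not counted. We use the
following result of Chen, Kyng, Liu, Meierhans and Probst Gutenberg.

\begin{theorem}[\cite{CKLMP}]\label{thm:scc}
The strongly connected components of a digraph undergoing $m$ arc insertions can
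be maintained explicitly and deterministically in total time $m^{1+o(1)}$.
\end{theorem}

\begin{proposition}\label{prop:time}
If $\Gamma$ has $n$ vertices and edges in total, then the least solution of
\eqref{eq:system} can be computed deterministically in time $n|K|^{1+o(1)}$. The
same total time suffices to maintain it while vertices and edges are added to
$\Gamma$.
\end{proposition}
\begin{proof}
Let $h$ be the number of simplices and facet incidences of $K$. Since
$\dim K\le\log_2|K|$, we have $h=|K|^{1+o(1)}$. Start from empty sets, insert
$X_i$ into $S_i$, and process each insertion of a simplex into a set once. A
simplex inserted into $S_i$ is inserted into $A_e$ for each edge $e$ at $i$.

For each edge $e$, maintain $\cl A_e$ and $\opn A_e$ by two searches along facet
incidences, and insert into $A_e$ every simplex reached by both. When $A_e$
first meets a multivector of either of its two fields, insert that whole
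multivector. This takes $O(h)$ time per edge.

For each end $i$ of $e$, maintain the growing digraph $G_{\cV_i}[A_e]$, which
has size $O(h)$. Call a node \emph{recurrent} if it has a loop or lies in a
strong component with at least two nodes. Theorem~\ref{thm:scc} maintains the
recurrent nodes in time $h^{1+o(1)}$. A node lies on a bi-infinite walk exactly
when it reaches a recurrent node and is reached from one. Two more searches,
resumed whenever an arc or a recurrent node appears, find these nodes in total
time $O(h)$. Insert their simplices into $S_i$.

By induction and Lemma~\ref{lem:walk}, the current sets always lie within the
least solution. When no insertion is pending, each $A_e$ is a common block, and
Lemma~\ref{lem:walk} shows that \eqref{eq:system} holds. So we have found the
least solution. Enlarging $\Gamma$ only adds conditions, and then we simply
resume the computation.
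\end{proof}

\subsection{Characterizing the Tracked Sets}

\begin{theorem}\label{thm:tracking}
After round $t$ of the Complete Tracking Protocol, $S_1,\dots,S_t$ is the
termwise least continuation along $\cV_1,\dots,\cV_t$ whose first term contains
$S$. In particular, $S$ continues along these fields if and only if no break has
been reported. There are at most $|\cV_1|$ breaks, regardless of $n$, and all
executions of Step 1 together can be carried out in time $n|K|^{1+o(1)}$.
\end{theorem}
\begin{proof}
Take $\Gamma$ to be a path, with $X_1=S$ and all other $X_i$ empty. The rules
add only simplices forced by \eqref{eq:system}, and they stop exactly when it
holds. Now apply Theorem~\ref{thm:least} and Proposition~\ref{prop:time}. The
sets $S^{(t)}$ form an increasing chain of unions of multivectors of $\cV_1$,
which bounds the number of breaks.
\end{proof}

\section{Tracking via Persistence}
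\label{sec:pers}

A \emph{zigzag filtration} is a sequence of pairs in which consecutive pairs are
related by inclusion. It \emph{joins} $S$ under $\cV$ to $S'$ under $\cV'$ if it
starts at an index pair for $S$ and ends at one for $S'$. Every pair is an index
pair under $\cW$, so the intermediate pairs need no further condition. The
filtration is \emph{full} if each inclusion induces an isomorphism in homology,
that is, if every bar has full length. The theorem of \cite[Section 5.2]{DLMS}
says that sets related by continuation are joined by a full filtration. We now
study its converse.

\subsection{Continuation as a Sequence of Moves}

We first remove the fields from the problem. Convex sets $B\subseteq A$ differ
by a \emph{move} if $A\setminus B$ is acyclic and is closed or open in $A$. Let
$\sim$ be the equivalence relation generated by moves. In the language of
\cite{DLS}, a move is an attractor--repeller split in which one part has trivial
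index.

\begin{lemma}\label{lem:block}
If $A$ is a $\cV$-block, then $A\sim\inv_\cV A$.
\end{lemma}
\begin{proof}
Let $R$ be the union of the nodes of $G_\cV[A]$ at which no infinite walk
starts. No arc of $G_\cV[A]$ leaves $R$ and $A$ is convex, so $R$ is closed in
$A$. The graph $G_\cV[R]$ has no loops or cycles. Its nodes are therefore
regular, and they can be ordered so that each initial union is closed in $R$. By
\eqref{eq:ses} and induction, $R$ is acyclic. Symmetrically, the nodes of
$G_\cV[A\setminus R]$ at which no backward infinite walk ends form an acyclic
open subset of $A\setminus R$. Removing it leaves $\inv_\cV A$, by
Lemma~\ref{lem:walk}.
\end{proof}

\begin{proposition}\label{prop:moves}
Isolated invariant sets $S$ under $\cV$ and $S'$ under $\cV'$ are related by
continuation if and only if $S\sim S'$. In that case, $S$ continues to $S'$
along a sequence of atomic rearrangements.
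\end{proposition}
\begin{proof}
Consecutive sets of a continuation are equivalent to their common block, by
Lemma~\ref{lem:block}. For the converse, $S$ under $\cV$ continues to $S$ under
$\cW$ through the block $S$, and likewise for $S'$. It remains to realize a move
from $A$ to $B=A\setminus R$ with $R\ne\emptyset$. Since $R$ is closed or open
in $A$, a solution of $\cW[R]$ in $A$ that meets $R$ has a tail in $R$. Since
$R$ is regular, $\inv_{\cW[R]}A=B$. So $A,B,B$ is a continuation along
$\cW,\cW[R],\cW$, with common blocks $A$ and $B$.

As observed in \cite{DLMS}, splitting maximal simplices off multivectors leads
from any field to $\cW$ by atomic steps. A block remains a block under these
steps. Hence each step of a continuation can be replaced by atomic steps through
$\cW$, all with the same common block.
\end{proof}

Call an inclusion $(P,E)\subseteq(P',E')$ \emph{nested} if one of the
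differences $P\setminus E$ and $P'\setminus E'$ contains the other.

\begin{theorem}\label{thm:nested}
On any complex, two isolated invariant sets are related by continuation if and
only if they are joined by a full filtration all of whose inclusions are nested.
\end{theorem}
\begin{proof}
Let $B=A\setminus R$ be obtained by a move. If $R$ is open in $A$, use
$(\cl A,\mo A)\supseteq(\cl B,\mo B)$. If $R$ is closed in $A$, use
\[
(\cl A,\mo A)\subseteq(\cl A,R\cup\mo A)\supseteq(\cl B,\mo B).
\]
These inclusions are nested, and they induce isomorphisms by \eqref{eq:ses}.

Conversely, let $(P,E)\subseteq(P',E')$ have differences $A$ and $A'$. If
$A\subseteq A'$, then $A=A'\cap P$ is closed in $A'$, and the chain map is the
inclusion of a subcomplex. If $A'\subseteq A$, then $A\setminus A'=A\cap E'$ is
closed in $A$, and the chain map is the quotient map. In either case, an
isomorphism in homology makes $A$ and $A'$ differ by a move.
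Lemma~\ref{lem:block} handles the two ends of the filtration, and
Proposition~\ref{prop:moves} completes both directions.
\end{proof}

\subsection{From Filtration to Continuation}

Now let $(P,E)\subseteq(P',E')$ be any inclusion, with differences $A$ and $A'$.
The set $M=P\setminus E'$ is open in $A$ and closed in $A'$, and the induced map
factors as
\[
H(A)\xrightarrow{\ p\ }H(M)\xrightarrow{\ j\ }H(A').
\]
This factorization also appears in \cite[Section 5.2]{DLMS}, in a situation
where both factors are isomorphisms. Our difficulty is that $jp$ can be an
isomorphism when neither factor is.

Consider any convex sets $A,M,A'$ with $M$ open in $A$ and closed in $A'$. We
call $(A,M,A')$ a \emph{bridge} if $jp$ is an isomorphism. Put $L=A\setminus M$
and $U=A'\setminus M$. The sequence \eqref{eq:ses} gives connecting maps
\[
H_{i+1}(U)\xrightarrow{\ \partial_U\ }H_i(M)
\xrightarrow{\ \partial_L\ }H_{i-1}(L).
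\]

\begin{lemma}\label{lem:connecting}
$(A,M,A')$ is a bridge if and only if $\partial_L\partial_U$ is an isomorphism
in every degree.
\end{lemma}
\begin{proof}
The map $jp$ is bijective exactly when $p$ is injective, $j$ is surjective and
$H(M)=\im p\oplus\ker j$. By exactness, these conditions say that $\partial_L$
is surjective, $\partial_U$ is injective and
$H(M)=\ker\partial_L\oplus\im\partial_U$.
\end{proof}

Our main result, Theorem~\ref{thm:main}, rests on the next two propositions.

\begin{proposition}\label{prop:thin}
If $K$ is thin and $(A,M,A')$ is a bridge, then $A\sim A'$.
\end{proposition}
\begin{proof}
We use induction on $|M|$. If $M$ has a nonempty acyclic open subset $R$, then
$R$ is open in $A$, and $(A\setminus R,M\setminus R,A')$ is a bridge. Indeed,
its map is $jp$ preceded by the isomorphism $H(A\setminus R)\to H(A)$. If $M$
has a nonempty acyclic closed subset $R$, then $R$ is closed in $A'$, and
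$(A,M\setminus R,A'\setminus R)$ is a bridge. Its map is $jp$ followed by the
isomorphism $H(A')\to H(A'\setminus R)$. Both cases follow by induction, so
assume that $M$ has no such subset.

Since $\dim K\le2$, Lemma~\ref{lem:connecting} shows that $H(U)$ is concentrated
in degree $2$ and $H(L)$ in degree $0$, and that they have the same dimension
$r$. Here $H_2(U)$ is the space of $2$-cycles of $C(U)$. The isomorphism
$\partial_L\partial_U$ factors as
\[
H_2(U)\xrightarrow{\ \alpha\ }C_1(M)\xrightarrow{\ \beta\ }H_0(L),
\]
where $\alpha$ takes the boundary in $C(A')$, and $\beta$ takes the class of the
$L$-component of the boundary in $C(A)$. Use the edges of $M$ as the basis of
$C_1(M)$, and choose any bases of the other two spaces. The Cauchy--Binet
formula gives
\[
0\ne\det(\beta\alpha)=\sum_{X}\det\beta_X\,\det\alpha_X .
\]
Here $X$ runs over the sets of $r$ edges of $M$, and $\beta_X$ and $\alpha_X$
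consist of the corresponding columns and rows. Fix $X$ for which both are
invertible, taking $X=\emptyset$ if $r=0$.

Let $e\in X$. Its column of $\beta$ is nonzero, so one endpoint of $e$ lies in
$L$. If the other endpoint $v$ were in $M$, then $\{v,e\}$ would be acyclic and
closed in $M$. Its row of $\alpha$ is nonzero, so $e$ lies in a triangle of $U$.
If $e$ also lay in a triangle $\tau\in M$, then by thinness it would lie in no
third triangle, and $\{e,\tau\}$ would be acyclic and open in $M$. Hence $e$ is
comparable to no other simplex of $M$.

It follows that $L\cup X$ is closed in $A$ and that $X\cup U$ is open in $A'$.
Both sets are acyclic, because their connecting maps $C_1(X)\to H_0(L)$ and
$H_2(U)\to C_1(X)$ are $\beta_X$ and $\alpha_X$. Therefore
$A\sim M\setminus X\sim A'$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every complex that is not thin has a subdivision containing convex sets
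$A\not\sim A'$ such that $(\cl A,\mo A)\subseteq(\cl A',\mo A')$ and this
inclusion induces an isomorphism in homology.
\end{proposition}
\begin{proof}
After a barycentric subdivision if necessary, some edge lies in three triangles.
Let the disc $\Delta$ be the union of two of them. Let $c$ be an endpoint of the
edge, $x$ its midpoint, and $\lambda$ the segment from $c$ to $x$. In the third
triangle, choose a triangle $D_1$ that has $\lambda$ as a side and an interior
point as its opposite vertex. Choose a smaller triangle $D_0\subseteq D_1$ that
meets $\partial D_1$ exactly in $x$. Put
\[
D=D_1\setminus\operatorname{int}D_0,\qquad Y=\Delta\cup D,\qquad
\gamma=\partial\Delta\cup(\partial D_1\setminus\operatorname{int}\lambda)
\cup\partial D_0 .
\]
Thus $\gamma$ consists of two disjoint circles joined by an arc, and
$\gamma\cap\Delta=\partial\Delta\cup\{x\}$. Subdivide so that all these sets are
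subcomplexes, and then subdivide barycentrically. They become \emph{induced}
subcomplexes: each contains every simplex whose vertices it contains (see
\cite[Chapters 2 and 3]{RS}). From now on, $K$ denotes this subdivision.

\emph{The two sets.} Let $A'$ consist of all triangles of $Y$ and all edges of
$K$ outside $\gamma$. It is convex, since it occupies two consecutive
dimensions. The interior of $D$ is connected, so the dual graph of its triangles
has a spanning tree. Let $U$ consist of the triangles of $D$ and the edges
crossed by this tree. Then $U$ is open in $A'$, and $H(U)$ is spanned by the sum
$z$ of the coherently oriented triangles of $D$.

Put $M=A'\setminus U$ and $A=M\cup\{x\}$. The triangles of $M$ are those of
$\Delta$, and every edge of $\Delta$ at $x$ lies in $M$. So $A$ is convex, and
$M$ is open in $A$. Since $x\in\cl M$ and $M$ is closed in $A'$, we have
$(\cl A,\mo A)\subseteq(\cl A',\mo A')$, and this inclusion induces $jp$.
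Finally, $\partial_Uz=\pm[\lambda]$ and $\partial_L[\lambda]=\pm[x]$. By
Lemma~\ref{lem:connecting}, $jp$ is an isomorphism.

\emph{No move changes $A'$.} Let $R$ be an acyclic set that is removed from or
added to $A'$ by a move. We show that $R=\emptyset$, which gives $A\not\sim A'$.
Note that the cohomology of $C(R)$ also vanishes.

\begin{enumerate}
\item \emph{$R$ is closed in $A'$.} For a vertex $v\notin\gamma$, all edges at
$v$ lie in $A'$, so the coboundary $\delta v$ is a cocycle of $C(A')$. Its
restriction to $C(R)$ is zero, because $R$ is acyclic and has no vertices. Thus
$R$ has no edge at $v$. Every edge of $A'$ has an endpoint outside $\gamma$, so
$R$ consists of triangles. Being acyclic, it is empty.

\item \emph{$R$ is open in $A'$.} The quotient $C(R)$ has no nonzero $2$-cycle.
The fundamental chain of $\Delta$ is a cycle of $C(A')$, so $R$ has no triangle
of $\Delta$. Being open, $R$ has no edge of $\lambda$. The image of $z$ in
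$C(R)$ is then a cycle, so $R$ has no triangle of $D$ either. Thus $R$ consists
of edges and is empty.

\item \emph{$R$ is added and is closed in $A'\cup R$.} Every simplex of
dimension at least two has an edge in $A'$. So $R$ consists of vertices and of
edges of $\gamma$, in equal numbers. Since $H_0(R)=0$, each vertex of $R$ lies
on an edge of $R$, and hence on at least two edges of $\gamma$. Each edge of
$\gamma$ lies in a triangle of $A'$, so these edges belong to $R$ by convexity
of $A'\cup R$. Counting incidences shows that every edge of $R$ has both
endpoints in $R$. So $R$ is a subcomplex with $H_0(R)=0$, and it is empty.

\item \emph{$R$ is added and is open in $A'\cup R$.} Edges of $\gamma$ have
cofaces in $A'$, so $R$ has no edges. Since $H_0(R)=0$, it has no vertices.
Suppose that $\sigma\in R$. Then $\sigma\notin Y$, so $\sigma$ has a vertex
outside $Y$, and hence an edge $e\notin Y$. We have $e\in A'$. By convexity,
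every triangle between $e$ and a simplex of $R$ lies in $A'\cup R$, and it lies
in $R$ because it is not in $Y$. So $\delta e$ restricts to a nonzero
$2$-cocycle of $C(R)$. As $R$ has no edges, this contradicts acyclicity.
\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:main}
If $K$ is thin, then two isolated invariant sets on $K$ are joined by a full
filtration if and only if one continues to the other along a sequence of atomic
rearrangements. If $K$ is not thin, then some subdivision of $K$ carries two
isolated invariant sets that are joined by a full filtration but are not related
by continuation.
\end{theorem}
\begin{proof}
Let $K$ be thin. Each inclusion of a full filtration gives a bridge, so the
differences of all its pairs are equivalent by Proposition~\ref{prop:thin}.
Lemma~\ref{lem:block} and Proposition~\ref{prop:moves} give the continuation.
The reverse implication is part of Theorem~\ref{thm:nested}. If $K$ is not thin,
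take the sets of Proposition~\ref{prop:rigid} under $\cW$ and apply
Proposition~\ref{prop:moves}.
\end{proof}

Subdivisions of thin complexes are thin. So the thin complexes are exactly those
for which persistence and continuation agree on every subdivision.

One extra dimension removes the obstruction. Let $I=[0,1]$, and triangulate
$K\times I$ in the standard way from an order on the vertices. Identify $K$ with
$K\times\{0\}$, and extend fields by singletons.

\begin{theorem}\label{thm:cylinder}
On any complex $K$, isolated invariant sets that are joined by a full filtration
are related by continuation in $K\times I$.
\end{theorem}
\begin{proof}
Let $(P,E)\subseteq(P',E')$ be an inclusion of the filtration, with differences
$A$ and $A'$. Its mapping cylinder
\[
Q=\bigl(P\times I\cup P'\times\{1\},\ E\times I\cup E'\times\{1\}\bigr)
\]
has difference $A\times[0,1)\cup A'\times\{1\}$. Hence all inclusions in
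\[
(P,E)\times\{0\}\subseteq Q\supseteq(P',E')\times\{1\}
\subseteq(P',E')\times I\supseteq(P',E')\times\{0\}
\]
are nested. The last three are homotopy equivalences of pairs. The first,
followed by the deformation retraction of $Q$ onto $(P',E')\times\{1\}$, is the
given inclusion. So all four induce isomorphisms, and Theorem~\ref{thm:nested}
applies.
\end{proof}

\subsection{Tracking without a Common Isolating Set}
\label{sec:beyond}

When continuation fails, the protocol of \cite{DLMS} compares $S$ and $S'$
inside $N=\cl S\cup\cl S'$. It uses the \emph{push forward} of a set in $N$,
which consists of the ends of all paths in $N$ that start in that set
\cite{DMS20}. This requires $N$ to isolate both sets, and the remaining case is
their Step (g). There the obstacle is a path in $N$ that leaves one of the sets
and returns to it. We cut all such paths just before they return, by a
refinement that does not change the set.

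Let $S$ be an isolated invariant set under $\cV$, let $N\supseteq S$ be closed,
and put $O=\opn S$. By convexity, $\mo S\subseteq N\setminus O$. Let $E$ be the
push forward of $\mo S$ in $N\setminus O$, and put $P=S\cup E$. Obtain a field
$\widehat\cV$ by splitting each multivector $V$ that meets both $E$ and
$N\cap O$ into the convex sets $V\cap O$ and $V\setminus O$.

\begin{lemma}\label{lem:cut}
The pair $(P,E)$ is an index pair for $S$ under both $\cV$ and $\widehat\cV$. We
have $F_{\widehat\cV}(E)\cap N\subseteq E$ and
$F_{\widehat\cV}(P)\cap N\subseteq P$, and $N$ isolates $S$ under $\widehat\cV$.
If $N$ already isolates $S$ under $\cV$, then $\widehat\cV=\cV$, and $P$ and $E$
are the push forwards of $\cl S$ and $\mo S$ in $N$.
\end{lemma}
\begin{proof}
The set $N\setminus O$ is closed, so $E$ is closed. Since $\mo S\subseteq E$,
the set $P$ is closed too, and $P\setminus E=S$. No multivector in $S$ is split.
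So $S$ is an invariant block of both fields, which proves the first claim.

Let $\sigma\in E$ and $\tau\in[\sigma]_{\widehat\cV}\cap N$. Whether or not
$[\sigma]_\cV$ was split, we have $\tau\notin O$, and so $\tau\in E$. Together
with $F_{\widehat\cV}(S)=\cl S$, this gives the two inclusions. A
$\widehat\cV$-path in $N$ that leaves $S$ enters $E$ and stays there, so $N$
isolates $S$.

If some $V$ is split, then a $\cV$-path in $N$ runs from $S$ through $\mo S$ to
$V\cap E$, then to $V\cap N\cap O$, and then to a face in $S$. This cannot
happen if $N$ isolates $S$ under $\cV$. In that case $\widehat\cV=\cV$, and the
two inclusions identify $P$ and $E$ as the push forwards.
\end{proof}

Given $S$ under $\cV$ and $S'$ under $\cV'$, apply this construction to each of
them with $N=\cl S\cup\cl S'$. Define $Z(S,S')$ to be
\begin{equation}\label{eq:Z}
(\cl S,\mo S)\subseteq(P,E)\supseteq(P\cap P',E\cap E')
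\subseteq(P',E')\supseteq(\cl S',\mo S').
\end{equation}
No choices are involved in this definition.

\begin{theorem}\label{thm:zigzag}
Let $S$ and $S'$ be any isolated invariant sets under any fields $\cV$ and
$\cV'$.
\begin{enumerate}
\item The first two pairs of $Z(S,S')$ are index pairs for $S$, the last two are
index pairs for $S'$, and the outer inclusions induce isomorphisms. The middle
pair is an index pair under the coarsest common refinement of $\widehat\cV$ and
$\widehat\cV'$.
\item If $N$ isolates both sets, then $Z(S,S')$ is the filtration of
\cite[Section 5.3]{DLMS}.
\item At most $\dim H_k(S\cap S')$ bars of degree $k$ have full length.
\item If $S\subseteq S'$, then all inclusions are nested.
\end{enumerate}
\end{theorem}
\begin{proof}
The outer inclusions do not change the difference. The middle pair has
difference $X=(S\cap P')\cup(S'\cap P)$. If $\sigma\in S\cap P'$, then by
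Lemma~\ref{lem:cut},
\[
[\sigma]_{\widehat\cV}\cap[\sigma]_{\widehat\cV'}
\subseteq S\cap N\cap F_{\widehat\cV'}(P')\subseteq S\cap P' .
\]
By symmetry, $X$ is a block of the common refinement. The rest of the first two
claims is contained in Lemma~\ref{lem:cut}.

The sets $X\cap E$ and $X\cap E'$ are disjoint and closed in $X$, and their
union has complement $S\cap S'$. So the kernel of $H(X)\to H(S\cap S')$ is
spanned by the images of $H(X\cap E)$ and $H(X\cap E')$. These images lie in the
kernels of $H(X)\to H(P,E)$ and $H(X)\to H(P',E')$, respectively. The number of
full bars is the codimension of the sum of those two kernels, which gives the
third claim.

If $S\subseteq S'$, then $N=P'=\cl S'$. Hence $S\subseteq X\subseteq S'$.
\end{proof}

The filtrations recorded in Step 2 of our protocol therefore always exist, and
they concatenate. At stage $t$ the homology is $H(S^{(t)})$, which by
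Theorem~\ref{thm:tracking} is the Conley index of the set tracked in round $t$.
The last part of Theorem~\ref{thm:zigzag}, with Theorem~\ref{thm:nested} and
Proposition~\ref{prop:moves}, gives this barcode a dynamical meaning on every
complex.

\begin{corollary}
If $S$ continues along $\cV_1,\dots,\cV_n$, then the barcode of the Complete
Tracking Protocol is full. If the barcode is full, then $S$ continues along some
loop of atomic rearrangements based at $\cV_1$, followed by
$\cV_1,\dots,\cV_n$.
\end{corollary}

\section{Continuation without a Given Sequence}

We finally ask how hard it is to decide whether two isolated invariant sets are
related by continuation. We use the following standard fact about sliding
tokens. Any two vertex sets of equal size in a connected graph are linked by
steps that move one element to an unoccupied neighbor. To see this, make the
sets agree at a leaf of a spanning tree, delete the leaf, and use induction.

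\subsection{Indices in One Degree}

Call two $d$-simplices \emph{adjacent} if they have a common facet or are facets
of a common simplex. For a convex set $A$, the $d$-chains, $d$-cycles and
$d$-boundaries of $C(A)$ all split as direct sums over the components $\Theta$
of this adjacency graph. Let $b_\Theta(A)$ be the dimension of the resulting
summand of $H_d(A)$.

\begin{theorem}\label{thm:single}
On any complex, let $S$ and $S'$ have Conley indices concentrated in degree $d$.
The following are equivalent, and can be tested in polynomial time: the sets are
related by continuation; they are joined by a full filtration;
$b_\Theta(S)=b_\Theta(S')$ for all $\Theta$.
\end{theorem}
\begin{proof}
The first condition implies the second by Theorem~\ref{thm:nested}. The maps
induced by moves and by inclusions of pairs respect the splitting, so the second
implies the third by Lemma~\ref{lem:block}. The third is tested by linear
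algebra, and we now assume it.

Suppose that the lowest dimension $i$ occurring in $S$ is less than $d$. Then
$\partial\colon C_{i+1}(S)\to C_i(S)$ is onto. Choose $(i+1)$-simplices whose
boundaries form a basis. With all $i$-simplices of $S$, they form an acyclic
closed subset, which we remove. Dually, if the highest dimension $i$ exceeds
$d$, then $\partial$ is injective on $C_i(S)$. The $i$-simplices and the rows of
an invertible maximal minor form an acyclic open subset, which we remove.
Repeating this, we may assume that $S$ and $S'$ consist of $d$-simplices. They
then have equally many in each $\Theta$.

Let $\sigma\in S$ be adjacent to $\sigma'\notin S$ through a facet or cofacet
$\tau$. The set $S\cup\{\tau,\sigma'\}$ is convex, and its acyclic subsets
$\{\tau,\sigma'\}$ and $\{\tau,\sigma\}$ are both closed or both open. So two
moves replace $\sigma$ by $\sigma'$. Sliding tokens gives $S\sim S'$.
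\end{proof}

On a connected triangulated manifold the adjacency graph is connected. There, a
Conley index concentrated in one degree is a complete invariant of continuation.

\subsection{Indices in Two Degrees}

We reduce from the constraint logic of Hearn and Demaine. An \emph{AND/OR graph}
is a cubic graph $G$ with edge weights $w(e)$ such that the weights at each
vertex are $1,1,2$ or $2,2,2$. An orientation of some or all of its edges is
\emph{legal} if each vertex has incoming weight at least $2$.

\begin{theorem}[\cite{HD}]\label{thm:ncl}
It is PSPACE-complete to decide whether two legal orientations of all edges of a
simple planar AND/OR graph are linked by single edge reversals through legal
orientations.
\end{theorem}

\begin{theorem}\label{thm:pspace}
Deciding whether two isolated invariant sets are related by continuation is
PSPACE-complete. This holds even if $K$ is a planar graph of maximum degree at
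most $7$, both fields are $\cW$, and the two Conley indices are isomorphic.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:moves}, we must decide whether $S\sim S'$. A move can
be guessed and checked in polynomial time, and only the current set has to be
stored. So the problem is in PSPACE by Savitch's theorem \cite{Savitch}.

\emph{The complex.} Let $G$ be as in Theorem~\ref{thm:ncl}. For each vertex $v$,
take a $3$-cycle and attach three pendant edges to each of its vertices, which
we call \emph{corners}. These $12$ edges are the \emph{core} of $v$. Assign the
sides of the cycle to the edges of $G$ at $v$ in cyclic order. For each such
edge $e$, add a vertex $v_e$, called a \emph{port}, and connect it to $w(e)$ of
the corners of its side. Call the resulting graph $Q_v$. It has at most $18$
edges. For each edge $e=uv$ of $G$, join $u_e$ to $v_e$ by an edge $\bar e$,
called a \emph{link}. The resulting graph $K$ is planar and has maximum degree
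at most $7$. All its subsets are convex.

Split a set $A\subseteq K$ into components under the face relation. Let $A^c$ be
the union of the components that are closed in $K$, and put
$A^o=A\setminus A^c$. Call $A$ \emph{admissible} if:
\begin{itemize}
\item[(i)] $A^c$ is the union, over all edges $e=uv$ of $G$, of one of the sets
$\{u_e\}$, $\{v_e\}$, $\cl\bar e$;
\item[(ii)] for each $v$, the set $A^o\cap Q_v$ has exactly $14$ more edges than
vertices.
\end{itemize}
An admissible set misses at most four edges of each $Q_v$, so it has an edge at
every corner. It also defines a partial orientation $o(A)$, which directs $e$
into $v$ when $v_e\notin A^c$. If $v_e\in A^c$, then the $w(e)$ edges of $Q_v$
at $v_e$ are not in $A^o$. So the incoming weight at $v$ is at least $14-12=2$,
and $o(A)$ is legal.

Let $o$ be a legal orientation of all edges. Call an edge of $Q_v$
\emph{available} if it lies in the core, or ends at a port $v_e$ with $e$
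directed into $v$. A \emph{standard set} for $o$ consists of the port at the
tail of each edge of $G$, and $14$ available edges in each $Q_v$. Standard sets
exist, are admissible, and define the orientation $o$. Their Betti numbers are
$|E(G)|$ and $14|V(G)|$. We claim that standard sets for $o$ and $o'$ are
equivalent if and only if $o$ and $o'$ are linked by legal reversals.

\emph{Reversals give moves.} The available edges of $Q_v$ form a connected graph
with no vertex in the standard set. By sliding edges as in
Theorem~\ref{thm:single}, all standard sets for $o$ are equivalent. Suppose that
$e=uv$ points into $v$ and can legally be reversed. Then we may choose the $14$
edges of $Q_v$ away from $v_e$. Add $\{v_e,\bar e\}$ and remove
$\{u_e,\bar e\}$. Both sets are acyclic and open in the intermediate set, and
the result is standard for the new orientation.

\emph{Moves give reversals.} A nonempty acyclic set $R$ in a graph contains an
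edge $f$ with exactly one endpoint $p$ in $R$. Otherwise every boundary would
have coefficient sum zero, and $H_0(R)$ would be nonzero. The set $\{p,f\}$ is
acyclic and closed in $R$. By induction, $R$ splits into such two-element sets
whose initial unions are closed in $R$. If $R$ is closed in a larger set, we
remove them in this order, and if it is open, in the reverse order. So it
suffices to consider a move between $A$ and $B=A\sqcup\{p,f\}$, where $f=pq$.
Note that if $q\in A$, then $\{p,f\}$ is not closed in $B$. It is then open, so
$A$ has no edge at $p$.

Suppose first that $q\notin A^c$. The component of $f$ in $B$ absorbs only
components of $A^o$. It is not closed: either $q\notin B$, or the component of
$q$ in $A$ lacks an endpoint different from $p$. So $B^c=A^c$. If (i) holds,
then $f$ is not a link, since neither of its ends is in $A^c$. Thus $p$ and $f$
lie in the same $Q_v$. Hence $A$ is admissible if and only if $B$ is, and then
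$o(A)=o(B)$.

Suppose next that $q\in A^c$. Then $B^c=A^c\cup\{p,f\}$ and $B^o=A^o$. If $B$ is
admissible, then $f$ is a link and $A$ is admissible. If $A$ is admissible, then
$q$ is a port, and $p$ is not a corner because $A$ has no edge at $p$. So again
$f$ is a link, and $B$ is admissible. Here $o(B)$ arises from $o(A)$ by
forgetting the direction of one edge.

A sequence of moves between standard sets therefore gives a sequence of legal
partial orientations in which consecutive ones have a common completion. All
completions of a legal partial orientation are legal and are linked by legal
reversals. This proves the claim, and Theorem~\ref{thm:ncl} gives the hardness.
\end{proof}

Graphs are thin. By Theorem~\ref{thm:main}, deciding whether two isolated
invariant sets on a graph are joined by a full filtration is therefore also
PSPACE-complete.

\section{Conclusion}

We leave three questions open. First, the set $A'$ in
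Proposition~\ref{prop:rigid} depends on the triangulation. If two sets are
joined by a full filtration, do they become related by continuation once they
are subdivided together with $K$? Second, can the least continuation be computed
in linear time, without maintaining strong components? Third, the indices in
Theorem~\ref{thm:pspace} have large rank. We do not know the complexity of
continuation for indices of bounded rank, such as that of a periodic orbit.

\end{document}
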